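\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\tC}{{\widetilde C}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

\title{Cyclic coverings of genus $2$ curves and a rigid correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note concerns the Prym--Torelli problem for unramified cyclic coverings $f:\tC\ra C$ of degree $d$, where $C$ is a smooth complex curve of genus $2$. The Prym variety $P$ of $f$ is the identity component of the kernel of the norm map $J\tC\ra JC$. It has dimension $d-1$ and inherits a polarization $\tau$ from $J\tC$. The problem is to decide whether $(P,\tau)$ determines $f$. In terms of the moduli space $\cR_d$ of such coverings, one asks for the fibers of the Prym map
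\[
\cP_d:\cR_d\lra \cA_{d-1}^{(1,\ldots,1,d)},\qquad [f]\longmapsto [(P,\tau)].
\]

For $d\le 5$ the general fiber has positive dimension (see \cite{ap}, \cite{sh4}), while for $d\ge 6$ the map is generically finite (see \cite{ag}). Naranjo, Ortega and Spelta \cite[Theorem 1.1]{nos} proved that $\cP_d$ is generically injective when $d\ge 11$ and both $d$ and $\frac{d-1}2$ are prime. Together with Pirola they then removed the condition on $\frac{d-1}2$ \cite{nops}. For composite $d\ge 6$, Bor\'owka, Naranjo, Ortega and Shatsila \cite{bnos} obtained generic injectivity, and injectivity unless $d$ is a power of an odd prime. Recently Shatsila \cite{sh} shortened the argument for primes $d\ge 11$ and showed that $\cP_d$ is injective in that case. We give a simpler proof of the theorem of \cite{nos}, in the following stronger form.

\begin{thm}\label{main-thm}
For every odd $d\ge 7$, two coverings in $\cR_d$ with isomorphic polarized Prym varieties are isomorphic. In particular, $\cP_d$ is generically injective whenever $d\ge 11$ and both $d$ and $\frac{d-1}2$ are prime.
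\end{thm}

\begin{rem}
For $d=7$ the statement disagrees with \cite{lo16}, where the degree of the Prym map is given as $10$. We return to this in Section \ref{d=7}.
\end{rem}

The proof uses the classical Torelli theorem and one elementary fact about surfaces: an irreducible curve of negative self-intersection is the only irreducible curve in its numerical class.

In more detail, let $\sigma$ generate the Galois group of $f$, let $j$ be a lift of the hyperelliptic involution, and let $\pi:\tC\ra C_0=\tC/\langle j\rangle$ be the quotient map. The first step finds the action of $\sigma$ and $j$ on $P$ from $(P,\tau)$ alone. The second step deduces from it the curve $C_0$ and the endomorphism $\beta=\sigma+\sigma^{-1}$ of $JC_0$. In the third step we observe that
\[
(\pi,\pi\sigma):\tC\lra C_0\times C_0
\]
is an embedding. The numerical class of its image is determined by $\beta$, and by adjunction the self-intersection is $12-2d<0$. So $\beta$ determines the curve $\tC$ with its two projections, and these determine $\sigma$.

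The first two steps are known, and we prove them here to keep the argument self-contained. The gluing argument of the first comes from \cite[Proposition 3.1]{nos}, with the statement as corrected in \cite[Proposition 2.1]{bnos}; we only shorten its end. The second is taken from \cite[Section 2]{sh}. The simplification lies in the third step. At that point \cite{nos}, \cite{nops} and \cite{sh} all turn to theta duality. In \cite{sh}, the shortest of these proofs, one computes the theta-dual of each of the $\frac{d-1}2$ curves $(\sigma^i+\sigma^{-i})(C_0)$ and finds in it a translate of a Brill--Noether locus. One then shows that the translation is unique and is given by a unique effective divisor, assembles these divisors into the fibers of a map $C_0\ra\PP^1$, and takes a Galois closure. All of this is replaced by one intersection number. Intersecting correspondences is a classical method, going back to Castelnuovo and Severi, and their inequality is used in \cite{sh} for $d=3$. As far as we know, the negativity of $\tC\subset C_0\times C_0$ has not been applied to this problem.

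Since primality plays no role, a count of fixed points extends the proof to even degrees. In Section \ref{even} we recover in this way the genus $2$ case of \cite[Theorem 1.1]{bnos}:

\begin{thm}\label{thm-even}
The map $\cP_d$ is injective for every even $d\ge 6$.
\end{thm}

\section{Set-up and notation}

Curves are complex, smooth, projective and connected unless they are given as subvarieties. We write $\theta_N$ for the principal polarization of the Jacobian $JN$ of a curve $N$. For a finite map $u:N\ra M$, the norm map $u_*$ is surjective and dual to $u^*:JM\ra JN$, and $u^*$ pulls $\theta_N$ back to $(\deg u)\theta_M$. If $u$ is a ramified double covering, then $u^*$ is injective (see \cite[Sections 11.4 and 12.3]{bl}). Besides these basic facts we quote two classical theorems. The first is Torelli's theorem in its precise form.

\begin{thm}[{\cite[Theorem 12.1]{mi}}]\label{torelli}
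Let $N$ and $N'$ be curves of genus at least $2$. Every isomorphism $(JN,\theta_N)\ra (JN',\theta_{N'})$ equals $\pm u_*$ for some isomorphism $u:N\ra N'$.
\end{thm}

The second is the seesaw principle for correspondences. A divisor $D$ on $N\times N$ cuts out a divisor class $D(p)$ on each fiber $\{p\}\times N$, and induces the endomorphism $[p-q]\mapsto [D(p)-D(q)]$ of $JN$.

\begin{thm}[{\cite[Theorem 11.5.1]{bl}}]\label{seesaw}
A divisor on $N\times N$ which induces the zero endomorphism is linearly equivalent to an integral combination of fibers of the two projections.
\end{thm}

We now recall the part that we need of the dihedral construction of Ries \cite{ries} and Ortega \cite{ortega}. Let $f:\tC\ra C$ be a covering in $\cR_d$ with $d\ge 3$, so that $\deg K_\tC=2d$, and let $\sigma$ be a generator of its Galois group. Let $\iota$ be the hyperelliptic involution of $C$ and $\varepsilon:C\ra\PP^1$ the quotient map. By a \emph{lift} we mean an automorphism $j$ of $\tC$ with $fj=\iota f$.

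\begin{lem}\label{dihedral}
There are $d$ lifts, and each of them satisfies $j^2=1$ and $j\sigma j=\sigma^{-1}$. Thus $\varepsilon f$ is Galois, with dihedral group $G=\langle\sigma,j\rangle$. The lifts have $6d$ fixed points in total. If $d$ is odd, each has exactly $6$.
\end{lem}

\begin{proof}
The covering is given by a surjection $H_1(C,\ZZ)\ra\langle\sigma\rangle$, and $\iota$ acts as $-1$ on $H_1(C,\ZZ)$. Hence lifts exist, they form a coset of $\langle \sigma\rangle$, and they conjugate $\sigma$ to $\sigma^{-1}$. The group $\langle\sigma\rangle$ is simply transitive on the fibers of $f$. So each of the $6d$ points above the Weierstrass points is fixed by exactly one lift, and no other point is fixed by a lift. If $j$ has a fixed point, then so does $j^2\in\langle\sigma\rangle$. Therefore $j^2=1$, and $(j\sigma^i)^2=1$ for all $i$. Finally, for odd $d$ the lifts are conjugate in $G$.
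\end{proof}

The elements of $G$ act on $J\tC$ by push-forward, and we denote these actions by the same letters. They preserve $(P,\tau)$. On the abelian surface $A:=f^*JC$ we have $\sigma=1$ and $j=-1$. Let $K(\tau)$ be the kernel of the isogeny $P\ra P^\vee$ defined by $\tau$.

\begin{lem}\label{complement}
The subvarieties $A$ and $P$ are orthogonal for $\theta_\tC$. Moreover, $A\cap P=K(\tau)$ and $A+P=J\tC$.
\end{lem}

\begin{proof}
The kernel of $J\tC\cong (J\tC)^\vee\ra P^\vee$ is the abelian surface $(J\tC/P)^\vee$. It contains $A$, because $f^*$ is dual to $f_*$ and $f_*P=0$. So it equals $A$, which gives the first two assertions. The third follows by dimension, as $K(\tau)$ is finite.
\end{proof}

Choose a lift $j$ with $r>0$ fixed points and put $C_0:=\tC/\langle j\rangle$. We obtain the diagram
\[
\begin{tikzcd}
&\tC \arrow[dl,swap,"f"] \arrow[dr,"\pi"] &\\
C\arrow[dr,swap,"\varepsilon"] & & C_0 \arrow[dl]\\
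& \PP^1&
\end{tikzcd}
\]
and the Riemann--Hurwitz formula for $\pi$ reads
\begin{equation}\label{RH}
\deg \pi^*K_{C_0}=4g(C_0)-4=2d-r.
\end{equation}
Let $\beta:=\pi_*\sigma\pi^*$, an endomorphism of $JC_0$.

\begin{lem}\label{JC0}
The map $\pi^*$ is an isomorphism from $JC_0$ onto $(1+j)P$. It pulls $\tau$ back to $2\theta_{C_0}$, and $\pi^*\beta=(\sigma+\sigma^{-1})\pi^*$.
\end{lem}

\begin{proof}
Since $\pi$ is a ramified double covering, $\pi^*$ is injective and pulls $\theta_\tC$ back to $2\theta_{C_0}$. Since $\pi^*\pi_*=1+j$ vanishes on $A$, the image of $\pi^*$ is $(1+j)J\tC=(1+j)P$. Lastly, $j\pi^*=\pi^*$ gives
\[
\pi^*\beta=(1+j)\sigma\pi^*=(\sigma+\sigma^{-1}j)\pi^*=(\sigma+\sigma^{-1})\pi^*.\qedhere
\]
\end{proof}

\section{Proof of the main Theorem}\label{proof}

Let $d\ge 7$ be odd. Let $f':\tC'\ra C'$ be a second covering in $\cR_d$ whose polarized Prym variety is isomorphic to $(P,\tau)$. We identify the two Prym varieties, and mark with a prime the objects attached to $f'$. The assumption on $d$ will be used only through the following consequence of Lemma \ref{dihedral}:
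\begin{equation}
\text{every lift on $\tC$ or $\tC'$ has a fixed point, and } r<d. \tag{$*$}
\end{equation}
Note that $g(C_0)\ge 2$ by \eqref{RH}.

\subsection{First step: recovering the dihedral action}

\begin{prop}[cf. \cite{nos}, \cite{bnos}]\label{group}
The automorphisms of $(P,\tau)$ which are the identity on $K(\tau)$ are exactly the $\sigma^i$ and the $-j\sigma^i$. Moreover, $\sigma$ has order $d$ on $P$.
\end{prop}

\begin{proof}
Both $\sigma$ and $-j$ are the identity on $A$, hence on $K(\tau)$. Since $\Aut(\tC)$ acts faithfully on $J\tC=A+P$, it also follows that $\sigma$ has order $d$ on $P$.

Conversely, let $\alpha\in\Aut(P,\tau)$ be the identity on $K(\tau)$. By Lemma \ref{complement}, the sum map $A\times P\ra J\tC$ is an isogeny with kernel $\{(x,-x)\mid x\in K(\tau)\}$, and it pulls $\theta_\tC$ back to the product of $\theta_\tC|_A$ and $\tau$. The automorphism $(\Id_A,\alpha)$ preserves this kernel and this polarization, so it descends to an automorphism $\tilde\alpha$ of $(J\tC,\theta_\tC)$. By Theorem \ref{torelli}, $\tilde\alpha=e\,h_*$ with $e=\pm1$ and $h\in\Aut(\tC)$.

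We have $f_*\tilde\alpha=f_*$, as this holds on $A$ and on $P$. Thus $f_*h_*=ef_*$, which means that $h^*f^*\omega=ef^*\omega$ for every holomorphic $1$-form $\omega$ on $C$. The function $\varepsilon$ is the ratio of two such forms. Hence $\varepsilon fh=\varepsilon f$, that is, $h\in G$. Restricting to $A$, we find $e=1$ if $h=\sigma^i$ and $e=-1$ if $h=j\sigma^i$.
\end{proof}

\begin{cor}\label{match}
The generator $\sigma'$ and the lift $j'$ on $\tC'$ can be chosen so that $\sigma'=\sigma$ and $j'=j$ on $P$.
\end{cor}

\begin{proof}
Apply Proposition \ref{group} to both coverings. On $P$, each of $\sigma$ and $-j$ is then either a deck transformation of $f'$ or minus a lift on $\tC'$. As $\sigma$ has order $d>2$, it is of the first kind, and it is a generator. As $-j$ does not commute with $\sigma$, it is of the second kind.
\end{proof}

From now on $\sigma'$ and $j'$ are chosen in this way.

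\subsection{Second step: recovering $(C_0,\beta)$}

\begin{prop}[cf. \cite{sh}]\label{C0beta}
There is an isomorphism $u:C_0\ra C_0'$ such that $u_*\beta=\beta'u_*$.
\end{prop}

\begin{proof}
By $(*)$, Lemma \ref{JC0} applies to both coverings. By Corollary \ref{match}, the embeddings $\pi^*$ and $(\pi')^*$ have the same image in $P$. The resulting isomorphism $\psi:JC_0\ra JC_0'$ satisfies $\psi\beta=\beta'\psi$ and $\psi^*(2\theta_{C_0'})=2\theta_{C_0}$. N\'eron--Severi groups of abelian varieties have no torsion, so $\psi^*\theta_{C_0'}=\theta_{C_0}$. Theorem \ref{torelli} gives $\psi=\pm u_*$, and the sign cancels in $\psi\beta=\beta'\psi$.
\end{proof}

We use $u$ to identify $C_0'$ with $C_0$, so that $\beta'=\beta$.

\subsection{Third step: a curve of negative self-intersection}

\begin{prop}\label{negative}
The map $\gamma:=(\pi,\pi\sigma):\tC\ra C_0\times C_0$ is an embedding. Its image $\Gamma$ has degree $2$ over each factor, induces the endomorphism $\beta$, and satisfies
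\[
\Gamma^2=2r-2d.
\]
\end{prop}

\begin{proof}
The two components of $\gamma$ are the quotient maps by the involutions $j$ and $\sigma^{-1}j\sigma=j\sigma^2$. If $\gamma(x)=\gamma(y)$ with $x\ne y$, then both involutions send $x$ to $y$. If the differential of $\gamma$ vanishes at $x$, then both fix $x$. In either case $\sigma^2x=x$, which is impossible because $f$ is unramified and $d>2$. So $\gamma$ is an embedding.

Both projections of $\Gamma$ have degree $2$, and $\Gamma(p)=\pi_*\sigma\pi^*(p)$, so $\Gamma$ induces $\beta$. By the adjunction formula and \eqref{RH},
\[
\Gamma^2=\deg K_\tC-\deg\gamma^*K_{C_0\times C_0}=2d-2(2d-r)=2r-2d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
The irreducible curves $\Gamma=\gamma(\tC)$ and $\Gamma'=\gamma'(\tC')$ in $C_0\times C_0$ induce the same endomorphism $\beta$. By Theorem \ref{seesaw}, $\Gamma-\Gamma'$ is numerically equivalent to $aF_1+bF_2$, where $F_1$ and $F_2$ are fibers of the two projections. Since $\Gamma\cdot F_i=\Gamma'\cdot F_i=2$, we get $a=b=0$. Therefore
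\[
\Gamma\cdot\Gamma'=\Gamma^2=2r-2d<0.
\]
Distinct irreducible curves have non-negative intersection, so $\Gamma=\Gamma'$.

The isomorphism $v:=(\gamma')^{-1}\gamma:\tC\ra\tC'$ satisfies $\pi'v=\pi$ and $\pi'\sigma'v=\pi\sigma$. Hence $\pi'\sigma'=\pi'v\sigma v^{-1}$, and $v\sigma v^{-1}$ is either $\sigma'$ or $j'\sigma'$. The latter is an involution, while $\sigma$ has order $d$. Thus $v\sigma v^{-1}=\sigma'$, and $v$ is an isomorphism between the coverings $f$ and $f'$.
\end{proof}

\begin{rem}\label{higher}
The same proof applies to coverings of odd degree $d$ of hyperelliptic curves of any genus $g\ge2$. Only the numbers change: $\dim A=g$, $\deg K_\tC=2d(g-1)$ and $r=2g+2$, so that
\[
\Gamma^2=2r-\deg K_\tC=8-2(d-2)(g-1).
\]
Hence the Prym map is injective on these coverings whenever $(d-2)(g-1)>4$. This includes the injectivity statements of \cite[Theorems 1.1 and 1.2]{sh}. The inequality must be strict: for $(d,g)=(3,5)$ we have $\Gamma^2=0$, and the Prym map has degree $2$ by \cite[Theorem 1.2]{sh}.
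\end{rem}

\section{Case $d$ even}\label{even}

In this section $d$ is even. The lifts now form two conjugacy classes in $G$, with $d/2$ elements each, and the number of fixed points depends on the class.

\begin{lem}\label{four}
The lifts in one class have $4$ fixed points, and those in the other have $8$.
\end{lem}

\begin{proof}
Let $r_1$ and $r_2$ be the two numbers. Lemma \ref{dihedral} gives $\frac d2(r_1+r_2)=6d$, so $r_1+r_2=12$. By the Riemann--Hurwitz formula, $r_i\equiv 2d\equiv 0\pmod 4$. Since $\tC/G=\PP^1$ is simply connected, $G$ is generated by its elements with a fixed point. A single class of lifts generates a subgroup of index $2$, so neither $r_i$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-even}]
Choose $j$ with $r=4$. By Lemma \ref{four}, condition $(*)$ holds for every even $d\ge6$, and Section \ref{proof} applies without change.
\end{proof}

\section{Case $d=7$}\label{d=7}

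For $d=7$ we have $g(C_0)=3$ and $\Gamma^2=-2$, and Theorem \ref{main-thm} says that $\cP_7$ is injective. This is incompatible with the degree $10$ stated in \cite{lo16} and quoted in \cite{nos}. We have not traced the origin of the discrepancy. The first two steps of our proof agree with \cite[Proposition 2.1]{bnos} and \cite[Section 2]{sh}, both of which include $d=7$. As a check on the third step, we prove the equality $\Gamma=\Gamma'$ again in this case, by an argument inside $JC_0$ in the spirit of theta duality. Nothing above depends on it.

\begin{prop}
Let $d=7$. If two coverings give the same pair $(C_0,\beta)$, then $\Gamma=\Gamma'$.
\end{prop}

\begin{proof}
On $P$ we have $1+\sigma+\dots+\sigma^6=f^*f_*=0$, so $\beta^3+\beta^2-2\beta-1=0$. In particular $\beta$ is an automorphism. This cubic is irreducible over $\QQ$ and the squares of its roots add up to $5$, so $\beta^2$ has trace $10$ on $H_1(C_0,\QQ)$. Moreover, $\beta$ equals its Rosati dual $\pi_*\sigma^{-1}\pi^*=\pi_*j\sigma j\pi^*$. Therefore $p\mapsto[\Gamma(p)]$ embeds $C_0$ in $\Pic^2(C_0)$ as a curve $B$ with
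\[
\theta_{C_0}\cdot B=\tfrac12\Tr(\beta^2)=5.
\]

Let $W\subset\Pic^2(C_0)$ be the theta divisor of effective classes, which is irreducible. The class $c=[\Gamma(p)-\Gamma'(p)]$ does not depend on $p$, and $B\subset W\cap(W+c)$. Suppose that $c\neq 0$. Then $W\cdot(W+c)$ is an effective $1$-cycle of degree $\theta_{C_0}^3=6$, so it equals $B+E$ for an irreducible curve $E$ with $\theta_{C_0}\cdot E=1$. Intersecting $E$ with the translates of $W$ gives a dominant rational map from $JC_0$ to $E$. Hence $E$ is a translate of an elliptic subgroup, on which $\theta_{C_0}$ is principal. This subgroup splits off as a polarized factor of $JC_0$, contradicting the irreducibility of $W$.

So $c=0$. Since $C_0$ has at most one $g^1_2$, the linearly equivalent effective divisors $\Gamma(p)$ and $\Gamma'(p)$ are equal for all but at most one $p$. Thus $\Gamma=\Gamma'$.
\end{proof}

\end{document}
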